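\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ssr}{\ensuremath{\mathbf{SSR}}}
\newcommand{\ussr}{\ensuremath{\mathbf{USSR}}}
\newcommand{\Pt}{\ensuremath{\mathbf{P}}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\PP}{\ensuremath{\mathbf{PP}}}
\newcommand{\ppoly}{\ensuremath{\mathbf{P/poly}}}
\newcommand{\TCz}{\ensuremath{\mathbf{TC}^0}}

\begin{document}
\title{{\ussr} with subquadratic advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of the Sum of Square Roots problem (\ssr) consists of positive integers $a_1,\dots,a_k$ and signs $\delta_1,\dots,\delta_k$, and asks whether $\sum_i\delta_i\sqrt{a_i}$ is positive. Balaji and Datta placed the unary variant (\ussr), in which $a_i\le k$, in {\ppoly} with $O(k^2\log k)$ bits of advice. Their argument treats the square roots as unrelated real numbers, and every such argument needs $\Omega(k^2)$ bits. We pass this barrier: {\ussr} can be decided in polynomial time with $k^2/(\log k)^{1-o(1)}$ bits of advice. For radicands up to $k^c$ with $c>1$, we reduce the advice from $O(k^{2c}\log k)$ to $k^{c+1}(\log k)^{o(1)}$ bits. Both bounds are optimal, up to the factor $(\log k)^{o(1)}$, among arguments that do not use the values of the square roots of large primes. Whether {\ussr} is in {\Pt} remains open.
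\end{abstract}

\section{Introduction}

In the Sum of Square Roots problem (\ssr) we are handed positive integers $a_1,\dots,a_k$, the \emph{radicands}, together with $\delta_1,\dots,\delta_k\in\{-1,1\}$, and we must decide whether $\sum_{i=1}^k\delta_i\sqrt{a_i}>0$. The question arises whenever the lengths of two polygonal paths with integer vertices are compared. Garey, Graham and Johnson~\cite{GGJ} identified it as the obstacle to placing Euclidean TSP in {\NP}, and fifty years later it is not known to lie in the polynomial hierarchy. The difficulty is one of precision: nobody can rule out that a nonzero sum is doubly exponentially small. This is so even for the unary variant {\ussr}, where $a_1,\dots,a_k\le k$. If the coordinates in a geometric problem are polynomially bounded, the radicands are at most some $N\le k^{O(1)}$. We write $\ssr(k,N)$ for the instances with $k$ terms and radicands at most $N$.

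\subsection*{Prior work}

The classical separation bound~\cite{BFMS} says that about $2^k\log(kN)$ bits of precision suffice. Tiwari~\cite{Tiw} reached this precision with polynomially many arithmetic operations, and Allender et al.~\cite{ABKM} deduced that {\ssr} is in the counting hierarchy. A recent preprint of Meiburg~\cite{Mei} lowers the bound to $\mathbf{BPP}^{\PP}\cap\Pt^{\NP^{\PP}}$. For {\ussr}, Cheng~\cite{Che} gave an algorithm running in time $2^{O(k/\log k)}$.

Balaji and Datta~\cite{BD} proved that {\ussr} is in {\ppoly}, and even in non-uniform {\TCz}. They gave two proofs. The first invokes Muroga's theorem on threshold functions~\cite{Mur} to replace the square roots by integer weights. This takes $O(k^2\log k)$ bits of advice, or $O(N^2\log N)$ bits for radicands up to $N$. The second stores a basis of instances of small value, with floating-point approximations of these values. They asked whether the basis or the values can be dropped from the advice. We know of no later improvement of their bound.

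Both proofs work for any fixed list of real numbers in place of the square roots, and in that generality little more can be gained. One logarithm is easy to save: Muroga's weights form a vertex of a polyhedron, so one may store at most $k$ instances whose constraints are tight there, at $O(k)$ bits each. But $\Omega(k^2)$ bits are then necessary, as Theorem~\ref{thm:lower} below shows.

\subsection*{Our work}

We show that square roots are strictly easier than arbitrary real numbers.

\begin{theorem}\label{thm:main}
{\ussr} can be decided in deterministic polynomial time with $k^2/(\log k)^{1-o(1)}$ bits of advice.
\end{theorem}

This is the case $N=k$ of the following statement, in which the advice is expanded into integer weights before the instance is seen.

\begin{theorem}\label{thm:general}
Fix $c\ge1$. There is a deterministic algorithm with the following property. For all $2\le k\le N\le k^c$ there is a string of length at most
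\[
\frac{kN\log(2N/k)}{(\log k)^{1-o(1)}}
\]
from which the algorithm, given $k$ and $N$, computes in time $k^{O(1)}$ integers $w_1,\dots,w_N$ such that
\[
\sgn\sum_{i=1}^k\delta_iw_{a_i}=\sgn\sum_{i=1}^k\delta_i\sqrt{a_i}\qquad\text{for every instance of }\ssr(k,N).
\]
\end{theorem}

Once the weights are known, an instance is decided by table look-up and iterated addition. Theorem~\ref{thm:general} therefore contains the {\TCz} bound of~\cite{BD}, with circuits that can be printed in polynomial time from the short advice. The method of tight constraints mentioned above gives $O(kN\log(2N/k))$ bits. The real content of the theorem is the further factor $(\log k)^{1-o(1)}$, and the next result shows where such savings end.

\begin{theorem}\label{thm:lower}
Let $k\le N$ with $k$ sufficiently large, and let $D$ be a set of square-free integers in $(N/2,N]$. Modify $\ssr(k,N)$ by replacing $\sqrt d$ with a real number $\nu_d>0$ for each $d\in D$. There are $2^{\Omega(|D|\,k\log(2N/k))}$ algebraically independent tuples $(\nu_d)_{d\in D}$ that give pairwise different sets of yes-instances. Hence an algorithm that handles all these variants needs $\Omega(|D|\,k\log(2N/k))$ bits of advice.
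\end{theorem}

Take $N=k$. If $D$ consists of all square-free integers in $(k/2,k]$, we get the $\Omega(k^2)$ barrier. If $D$ consists only of the primes, we get $\Omega(k^2/\log k)$. Our algorithm does handle the latter variants (Remark~\ref{rmk:tight}), and for them it is optimal up to the factor $(\log k)^{o(1)}$, for every $k\le N\le k^c$.

Here is the idea, for $N=k$. As in the second proof of~\cite{BD}, we start from a basis $b_1,\dots,b_m$ in which every instance can be expanded without serious cancellation. Writing the basis down costs $\Theta(k^2)$ bits, so we write down only a $(\log k)^{-1+o(1)}$ fraction $J$ of it. The identity $\sqrt a\sqrt b=\sqrt{ab}$ forces each remaining $b_i$ to satisfy a relation $h_ib_i=\sum_{\beta\in J}h_{i\beta}\beta$, again without serious cancellation, whose coefficients are short sums of square roots. In place of $b_i$ we store only $h_i$, which takes $O(\sqrt k\log k)$ bits. The algorithm does not recover the missing basis elements. It solves one linear program, every solution of which is a correct system of weights. This goes part of the way towards removing the basis, as asked in~\cite{BD}.

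Our results concern the length of the advice. We do not put {\ussr} in {\Pt} or {\ssr} in {\ppoly}, and we prove no new separation bound.

\subsection*{Related work}

Eisenbrand, Haeberle and Singer~\cite{EHS} used the subspace theorem to obtain a singly exponential separation bound for fixed radicands, with an ineffective constant. Aymone et al.~\cite{AFIT} sharpened the effective bound, whose exponent remains of order $2^k$. Kayal and Saha~\cite{KS} settled the analogous problem for polynomials. Short encodings of the signs of sparse sums of arbitrary reals are studied in~\cite{CCILMO}.

Several of our tools are borrowed. The combination of a well-chosen basis with floating-point values comes from~\cite{BD}. Our basis is an Auerbach basis, also called a barycentric spanner~\cite{AK}. Obtaining relations from a nearly invariant set of multipliers is Tamari's argument for the Ore condition~\cite{Tam}, which we combine with the pigeonhole proof of Siegel's lemma. The passage from a weight function to one of its level sets is Namioka's~\cite{Nam}. The halving step in Proposition~\ref{prop:cover} is the inference dimension argument of Kane, Lovett, Moran and Zhang~\cite{KLMZ}.

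\section{Preliminaries}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. The letter $p$ always denotes a prime. A nonzero real $\gamma$ is uniquely $\kappa(\gamma)2^{e(\gamma)}$ with $e(\gamma)\in\ZZ$ and $1\le|\kappa(\gamma)|<2$. We call $e(\gamma)$ its \emph{exponent} and $\kappa(\gamma)$ its \emph{mantissa}.

\begin{prop}[\cite{Bes}]\label{prop:indep}
The square roots of distinct square-free positive integers are linearly independent over $\QQ$.
\end{prop}

The next bound holds because a nonzero algebraic integer has norm at least $1$ in absolute value.

\begin{prop}[\cite{BFMS}]\label{prop:sep}
Let $\gamma=\sum_{i=1}^n\gamma_i\sqrt{s_i}\ne0$, with integers $\gamma_i$ and positive integers $s_i$. If $H\ge4$ and $\sum_i|\gamma_i|\sqrt{s_i}\le H$, then $H^{1-2^n}\le|\gamma|\le H$. In particular, $e(\gamma)$ has $n+O(\log\log H)$ bits.
\end{prop}

We use the following standard estimates~\cite{HW}. Up to $x$ there are $(6/\pi^2+o(1))x$ square-free integers and $(1+o(1))x/\ln x$ primes. For $x\ge2$,
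\begin{equation}\label{eq:mertens}
\sum_{p\le x}\ln p\le2x,\qquad
\sum_{p\le x}\frac{\ln p}{p}=\ln x+O(1),\qquad
\sum_{p\le x}\frac1p=\ln\ln x+O(1).
\end{equation}
We also need a special case of a classical bound on multiplicative functions~\cite{HT}. Its short proof is recalled in Appendix~\ref{app:mean}.

\begin{prop}\label{prop:mean}
Let $x\ge2$ and $0<\theta\le1$. Let $\cP$ be a set of primes not exceeding $x$, let $E=\sum_{p\in\cP}1/p$, and let $\omega(s)$ be the number of primes of $\cP$ that divide $s$. Then
\[
\sum_{s\le x,\ s\text{ square-free}}\theta^{\omega(s)}=O\big(x\exp(-(1-\theta)E)\big),
\]
with an absolute implied constant.
\end{prop}

The following proposition supplies our bases. It will be applied twice.

\begin{prop}[cf.\ \cite{AK}]\label{prop:basis}
Let $\Gamma$ be a finite nonempty set of nonzero reals. Its $\QQ$-span has a basis $b_1,\dots,b_n\in\Gamma$ such that, for every $x\in\Gamma$, the rational expansion $x=\sum_i\xi_ib_i$ satisfies $|\xi_ib_i|\le|x|$ for all $i$.
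\end{prop}

\begin{proof}
Fix rational coordinates on the span. Choose $b_1,\dots,b_n\in\Gamma$ to maximize $|\det(b_1,\dots,b_n)|/\prod_i|b_i|$, where the determinant is that of the coordinate vectors and $|b_i|$ is the absolute value of the real number $b_i$. The maximum is positive, so we have a basis. Replacing $b_i$ with $x$ multiplies the quotient by $|\xi_ib_i|/|x|$, and this factor cannot exceed $1$.
\end{proof}

Finally, if a system of linear equations and non-strict inequalities with rational coefficients has a real solution, then a rational solution can be found in polynomial time~\cite{Sch}.

\section{Non-uniform algorithms with short advice}

Fix $c$ and let $k\le N\le k^c$. Implied constants may depend on $c$. We assume that $k$ is sufficiently large. For the finitely many other pairs $(k,N)$, the advice can simply list suitable weights.

Let $S$ be the set of square-free integers in $[1,N]$, and let $m=|S|$. Let $V$ be the $\QQ$-span of $\{\sqrt s:s\in S\}$. By Proposition~\ref{prop:indep} these numbers form a basis of $V$, and our algorithm represents an element of $V$ by its coordinates in this basis. Let $\cI$ be the set of nonzero values of instances of $\ssr(k,N)$. We begin with a normal form, as in~\cite{BD}.

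\begin{prop}\label{prop:normal}
The set $\cI$ spans $V$. Every $x\in\cI$ has integer coordinates whose absolute values sum to at most $k\sqrt N$. These coordinates can be computed in polynomial time from a description of $x$ of length $O(k\log(2N/k))$.
\end{prop}

\begin{proof}
A radicand $a=n^2s$ with $s\in S$ contributes $\pm n\sqrt s$, where $n\le\sqrt N$. This gives the bound on the coordinates. Since $k\sqrt s\in\cI$ for each $s\in S$, the span is $V$.

To describe $x$, number the signed radicands from $1$ to $2N$, sort the $k$ terms of an instance with value $x$, and list the successive differences. These are $k$ nonnegative integers with sum at most $2N$. A self-delimiting code spends at most $2\log(d+1)+1$ bits on a difference $d$. By concavity, the total is at most $k(2\log(1+2N/k)+1)$.
\end{proof}

\subsection{A nearly invariant set of multipliers}

For square-free $a$ and $s$, put $a\circ s=as/\gcd(a,s)^2$, so that
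\begin{equation}\label{eq:product}
\sqrt a\,\sqrt s=\gcd(a,s)\sqrt{a\circ s}.
\end{equation}
Under $\circ$, the square-free positive integers form an abelian group in which every element is its own inverse. For sets, let $A\circ S=\{a\circ s:a\in A,\ s\in S\}$. Trivially $|A\circ S|\le|A|N$. We find a small $A$ that saves almost a factor of $\log k$. From now on, $\Lambda=\ln\ln k$.

\begin{prop}\label{prop:folner}
There is a nonempty set $A$ of square-free integers in $[1,\sqrt k]$ such that
\[
|A\circ S|\le|A|\cdot\frac{N}{\ln k}\cdot\exp\big(O(\sqrt\Lambda\ln\Lambda)\big).
\]
\end{prop}

\begin{proof}
Set
\[
\lambda=\exp(\sqrt\Lambda),\qquad j=\lceil2\sqrt\Lambda\rceil,\qquad Y=k^{1/(8\lambda)}.
\]
Then $\lambda^j\ge(\ln k)^2$ and $\lambda<Y<N$. Let $\cP$ be the set of primes in $(\lambda,Y]$, and define $\omega$ and $E$ as in Proposition~\ref{prop:mean}. Split $S$ into
\[
S_0=\{s\in S:\omega(s)<j\}\qquad\text{and}\qquad S_1=\{s\in S:\omega(s)\ge j\}.
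\]
We show that $S_0$ is small, and then choose $A$ so that $A\circ S_1$ is small.

\emph{The set $S_0$.} By~\eqref{eq:mertens}, $E=\ln\ln Y-\ln\ln\lambda+O(1)=\Lambda-O(\sqrt\Lambda)$. Take $\theta=1/\Lambda$, so that $\exp(\theta E)=O(1)$. Each $s\in S_0$ has $\theta^{\omega(s)}\ge\Lambda^{-j}$, so Proposition~\ref{prop:mean} gives
\begin{equation}\label{eq:few}
|S_0|=O\big(\Lambda^jN\exp(-E)\big)\le\frac{N}{\ln k}\exp\big(O(\sqrt\Lambda\ln\Lambda)\big).
\end{equation}

\emph{The set $S_1$.} Let $G$ be the set of products of distinct primes from $\cP$, including $1$. For $a\in G$ put $f(a)=\prod_{p\mid a}\lambda/p$, and let $F=\sum_{a\in G}f(a)$. Draw $a\in G$ with probability $f(a)/F$. A prime $p\in\cP$ divides $a$ with probability $\lambda/(p+\lambda)$. Hence, by~\eqref{eq:mertens}, the expectation of $\ln a$ is at most
\[
\lambda\sum_{p\le Y}\frac{\ln p}{p}=\frac{\ln k}{8}+O(\lambda)\le\frac{\ln k}{4}.
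\]
By Markov's inequality, $a\le\sqrt k$ with probability at least $1/2$. The level sets
\[
A_\tau=\{a\in G:a\le\sqrt k,\ f(a)>\tau\}\qquad(\tau>0)
\]
therefore satisfy
\begin{equation}\label{eq:mass}
\int_0^\infty|A_\tau|\,d\tau=\sum_{a\in G,\ a\le\sqrt k}f(a)\ge F/2.
\end{equation}

Every square-free integer is uniquely $nr$, where $n\in G$ and $r$ has no prime factor in $\cP$. Suppose that $nr\in A_\tau\circ S_1$. Then $n=a\circ u$ for some $a\in A_\tau$ and $u\in G$ with $ur\in S_1$. In particular $r\le N$, $u\le N/r$ and $\omega(u)\ge j$. Adding or removing a prime $p\in\cP$ multiplies $f$ by $\lambda/p$ or by $p/\lambda$, and the second number is the larger. Since $a=n\circ u$,
\[
\tau<f(a)\le f(n)\prod_{p\mid u}\frac p\lambda\le f(n)\,\frac{N}{r\lambda^j}.
\]
So $nr$ belongs to $A_\tau\circ S_1$ only for $\tau$ in an interval of length $f(n)N/(r\lambda^j)$. Summing over $n\in G$ and $r\le N$,
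\[
\int_0^\infty|A_\tau\circ S_1|\,d\tau\le F\cdot\frac{N(1+\ln N)}{\lambda^j}.
\]
Comparing with~\eqref{eq:mass}, we find a nonempty level set $A=A_\tau$ with
\[
|A\circ S_1|\le|A|\cdot\frac{2N(1+\ln N)}{\lambda^j}=|A|\cdot O\Big(\frac N{\ln k}\Big).
\]
Finally $|A\circ S|\le|A||S_0|+|A\circ S_1|$, and~\eqref{eq:few} completes the proof.
\end{proof}

\subsection{Deriving most of a basis from a small part}

Fix $A$ as in Proposition~\ref{prop:folner}, and put
\[
R=\Big\lceil\max\Big\{\frac{2|A\circ S|}{|A|},\ \frac{N}{\ln k}\Big\}\Big\rceil,\qquad B=2N^3,\qquad
\cH=\Big\{\sum_{a\in A}\gamma_a\sqrt a:\gamma_a\in\ZZ,\ |\gamma_a|\le B\Big\}.
\]
Thus $R=N/(\log k)^{1-o(1)}$, and in particular $R\le N$.

Say that $b\in\cI$ is \emph{derivable} from a set $J\subseteq\cI$ if there are $h\in\cH\setminus\{0\}$ and $h_\beta\in\cH$, for $\beta\in J$, such that
\begin{equation}\label{eq:derive}
hb=\sum_{\beta\in J}h_\beta\beta\qquad\text{and}\qquad|h_\beta\beta|\le|hb|\ \text{ for all }\beta\in J.
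\end{equation}
We call $h$ a \emph{hint} for $b$. The inequalities in~\eqref{eq:derive} are essential, since we will know the terms on the right only approximately. Derivability is preserved when $J$ is enlarged, and each element of $J$ is derivable from $J$.

\begin{prop}\label{prop:relation}
Among any $R$ distinct elements of $\cI$, some element is derivable from the others.
\end{prop}

\begin{proof}
Call the elements $\beta_1,\dots,\beta_R$. Consider the tuples $(h_1,\dots,h_R)\in\cH^R$ all of whose coefficients $\gamma_a$ lie in $\{0,\dots,B\}$. There are $(B+1)^{R|A|}\ge(B+1)^{2|A\circ S|}$ of them.

By~\eqref{eq:product}, each $h_i\beta_i$ is an integer combination of the numbers $\sqrt n$ with $n\in A\circ S$. For given $n$ and $s$, only $a=n\circ s$ can satisfy $a\circ s=n$. By Proposition~\ref{prop:normal}, the coefficient of $\sqrt n$ in $h_i\beta_i$ therefore has absolute value at most $B\cdot\sqrt k\cdot k\sqrt N\le BN^2$. In $\sum_ih_i\beta_i$ it has absolute value at most $RBN^2\le B^2/2$. So this sum takes at most $(B^2+1)^{|A\circ S|}$ values, and two distinct tuples give the same value.

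Their difference is a relation $\sum_ih_i\beta_i=0$ with all $h_i\in\cH$. By Proposition~\ref{prop:indep}, some $h_i$ is a nonzero real number. Choose $i$ to maximize $|h_i\beta_i|$. Then $h_i\ne0$, and moving the other terms to the right-hand side gives~\eqref{eq:derive} for $b=\beta_i$.
\end{proof}

We have no control over which element is derivable. A sampling argument gets around this.

\begin{prop}\label{prop:cover}
Every set $U\subseteq\cI$ with $|U|\le N$ has a subset $J$ of size $O(R\Lambda)$ from which all elements of $U$ are derivable.
\end{prop}

\begin{proof}
Let $Z\subseteq U$ have at least $2R$ elements. In any subset $Z'\subseteq Z$ of size $2R$, fewer than $R$ elements fail to be derivable from the rest of $Z'$. Otherwise $R$ such elements would contradict Proposition~\ref{prop:relation}.

Now pick a uniformly random $J'\subseteq Z$ of size $2R-1$ and a uniformly random $b\in Z\setminus J'$. Conditioned on the set $Z'=J'\cup\{b\}$, the element $b$ is uniform in $Z'$. So $b$ is derivable from $J'$ with probability more than $1/2$. Consequently, for some choice of $J'$, more than half of $Z$ is derivable from $J'$.

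Start with $Z=U$ and $J=\emptyset$. While $|Z|\ge2R$, add such a set $J'$ to $J$ and delete from $Z$ everything derivable from $J'$. There are at most $\log(N/R)\le\log\ln k$ rounds. At the end, add the fewer than $2R$ remaining elements to $J$. Then $|J|\le2R(1+\log\ln k)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general} via Linear Programming}

We make the following choices, none of which needs to be efficient.
\begin{itemize}
\item Apply Proposition~\ref{prop:basis} to $\cI$ to get a basis $b_1,\dots,b_m$ of $V$.
\item Apply Proposition~\ref{prop:cover} to this basis to get a subset $J$. For each $i$, fix a relation
\begin{equation}\label{eq:hint}
h_ib_i=\sum_{\beta\in J}h_{i\beta}\beta
\end{equation}
as in~\eqref{eq:derive}.
\item Apply Proposition~\ref{prop:basis} to $\cH\setminus\{0\}$ to get a basis $g_1,\dots,g_{|A|}$ of its span. Expand
\begin{equation}\label{eq:zeta}
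h_{i\beta}=\sum_l\zeta_{i\beta l}\,g_l,\qquad\text{where }\zeta_{i\beta l}\in\QQ\text{ and }|\zeta_{i\beta l}\,g_l|\le|h_{i\beta}|.
\end{equation}
If $h_{i\beta}=0$, these coefficients are all zero.
\end{itemize}
For each triple $t=(i,\beta,l)$ define the nonzero real number
\[
\rho_t=\frac{g_l\,\beta}{h_i}.
\]
The number of triples is $T=m|J||A|\le N^3$. Put $C=N^{4N}$. Every instance can be written in terms of the $\rho_t$ with no term larger than the total.

\begin{prop}\label{prop:expand}
Let $x=\sum_i\xi_ib_i\in\cI$, and put $\alpha_t=\xi_i\zeta_{i\beta l}$ for $t=(i,\beta,l)$. Then $x=\sum_t\alpha_t\rho_t$. Moreover, $|\alpha_t\rho_t|\le|x|$ for every $t$, and $1/C\le|\alpha_t|\le C$ whenever $\alpha_t\ne0$.
\end{prop}

\begin{proof}
The identity follows from~\eqref{eq:hint} and~\eqref{eq:zeta}. Using~\eqref{eq:zeta}, \eqref{eq:derive} and Proposition~\ref{prop:basis} in turn,
\[
|\alpha_t\rho_t|=|\xi_i|\,\frac{|\zeta_{i\beta l}\,g_l|\,|\beta|}{|h_i|}\le|\xi_i|\,\frac{|h_{i\beta}\beta|}{|h_i|}\le|\xi_ib_i|\le|x|.
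\]
By Cramer's rule, $\xi_i$ is a quotient of two integer determinants of order $m\le N$, whose columns have $\ell_1$-norm at most $k\sqrt N\le N^2$. Likewise $\zeta_{i\beta l}$ is a quotient of two integer determinants of order $|A|\le\sqrt k$, whose columns have $\ell_1$-norm at most $|A|B\le N^4$. All these determinants have absolute value at most $N^{2N}$, which gives the bounds on $\alpha_t$.
\end{proof}

We can now prove Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set $\eta=1/(32T)$, $P=\lceil\log(1/\eta)\rceil+6$ and $L=\lceil\log(C^2/\eta)\rceil$. Thus $P=O(\log N)$ and $L=O(N\log N)$.

\medskip\noindent\emph{The advice.} It has four parts:
\begin{enumerate}
\item the set $A$;
\item the elements of $J$, described as in Proposition~\ref{prop:normal};
\item the integer coefficients of $h_1,\dots,h_m$ and of $g_1,\dots,g_{|A|}$;
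\item for each of the numbers $\beta\in J$, $h_i$ and $g_l$, its exponent and its signed mantissa, the latter truncated to $P$ bits after the binary point.
\end{enumerate}
It does not list the $b_i$ outside $J$, or any of the $h_{i\beta}$.

By Proposition~\ref{prop:sep}, the exponent of each $\beta$ has $O(k)$ bits, and the exponent of each $h_i$ and $g_l$ has $O(\sqrt k)$ bits. So each element of $J$ costs $O(k\log(2N/k))$ bits, and each $h_i$ and $g_l$ costs $O(\sqrt k\log N)$ bits. The total length is
\[
O\big(R\Lambda\,k\log(2N/k)+N\sqrt k\log N\big)\le\frac{kN\log(2N/k)}{\log k}\exp\big(O(\sqrt\Lambda\ln\Lambda)\big).
\]
The last factor is $(\log k)^{o(1)}$, as required.

\medskip\noindent\emph{Approximating ratios.} For $t=(i,\beta,l)$, the algorithm computes the sign $\sigma_t$ of $\rho_t$ and the integer $e_t=e(g_l)+e(\beta)-e(h_i)$. Write $\rho_t=\kappa_t2^{e_t}$, so that $1/2<|\kappa_t|<4$.

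Consider triples $t,u$ with $d=e_u-e_t\ge0$. Then
\begin{equation}\label{eq:size}
2^{-d}/8<|\rho_t/\rho_u|<8\cdot2^{-d}.
\end{equation}
The number $\kappa_t/\kappa_u$ is a product of three mantissas divided by a product of three mantissas. Let $q_{tu}$ be the same expression in the truncated mantissas. Each truncation multiplies a mantissa by a factor in $[1-2^{-P},1]$. Hence $|q_{tu}-\kappa_t/\kappa_u|\le8\cdot6\cdot2^{-P}\le\eta$. Define
\[
(r_{tu},\varepsilon_{tu})=
\begin{cases}
(q_{tu}2^{-d},\ \eta2^{-d})&\text{if }d\le L,\\
(0,\ 8\cdot2^{-L})&\text{if }d>L.
\end{cases}
\]
Although $d$ may be exponentially large, these rationals have polynomial length and can be computed in polynomial time. In both cases,
\begin{equation}\label{eq:ratio}
|\rho_t/\rho_u-r_{tu}|\le\varepsilon_{tu}.
\end{equation}

\medskip\noindent\emph{The linear program.} For each $i$, consider the rational vector space
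\[
W_i=\Big\{(v,\zeta)\in V\times\QQ^{|J||A|}:\ h_iv=\sum_{\beta,l}\zeta_{\beta l}\,g_l\beta\Big\}.
\]
Both sides of the defining equation lie in the span of $\{\sqrt n:n\in A\circ S\}$. Comparing coefficients by means of~\eqref{eq:product} gives at most $N\sqrt k$ linear equations, whose integer coefficients are computable from the advice. So the algorithm can find a basis of $W_i$ in polynomial time.

The linear program has a variable $z_s$ for each $s\in S$ and a variable $y_t$ for each triple $t$. For $v=\sum_sv_s\sqrt s\in V$, write $z(v)=\sum_sv_sz_s$. The constraints are
\begin{align}
z(v)&=\sum_{\beta,l}\zeta_{\beta l}\,y_{(i,\beta,l)}&&\text{for each $i$ and each basis vector $(v,\zeta)$ of $W_i$,}\label{lp:eq}\\
\sigma_ty_t&\ge1&&\text{for each $t$,}\label{lp:sign}\\
|y_t-r_{tu}y_u|&\le\varepsilon_{tu}\sigma_uy_u&&\text{whenever $e_t\le e_u$.}\label{lp:ratio}
\end{align}
Each constraint~\eqref{lp:ratio} is a pair of linear inequalities, and the whole system has polynomial size.

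It has a real solution: take $z_s=M\sqrt s$ and $y_t=M\rho_t$ with $M=\max_t1/|\rho_t|$. Indeed, \eqref{lp:eq} is then the defining equation of $W_i$ multiplied by $M/h_i$, and~\eqref{lp:ratio} follows from~\eqref{eq:ratio}. The algorithm can therefore find a rational solution $(z,y)$ in polynomial time. It outputs $w_a=Q\cdot z(\sqrt a)$ for $a=1,\dots,N$, where $Q$ is a positive common denominator of the $z_s$.

\medskip\noindent\emph{Correctness.} If an instance has value $x$, then $\sum_i\delta_iw_{a_i}=Q\cdot z(x)$. We must show that $\sgn z(x)=\sgn x$. If $x=0$, then $z(x)=0$ by linearity. So let $x\in\cI$, and take $\xi_i$ and $\alpha_t$ as in Proposition~\ref{prop:expand}.

By~\eqref{eq:hint} and~\eqref{eq:zeta}, the pair $(b_i,(\zeta_{i\beta l})_{\beta,l})$ lies in $W_i$. Equation~\eqref{lp:eq} extends by linearity to all of $W_i$, so
\[
z(x)=\sum_i\xi_i\,z(b_i)=\sum_t\alpha_ty_t.
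\]
Among the triples with $\alpha_u\ne0$, choose $u$ with $e_u$ largest, and put $X=|x/\rho_u|$. By Proposition~\ref{prop:expand}, $X\ge|\alpha_u|\ge1/C$.

We claim that $\varepsilon_{tu}|\alpha_t|\le8\eta X$ for every $t$ with $\alpha_t\ne0$. If $e_u-e_t\le L$, then~\eqref{eq:size} and Proposition~\ref{prop:expand} give
\[
\varepsilon_{tu}|\alpha_t|\le8\eta\,|\alpha_t\rho_t/\rho_u|\le8\eta X.
\]
If $e_u-e_t>L$, then
\[
\varepsilon_{tu}|\alpha_t|\le8\cdot2^{-L}C\le8\eta/C\le8\eta X.
\]
This proves the claim.

By~\eqref{eq:ratio}, \eqref{lp:sign} and~\eqref{lp:ratio}, both $\rho_t/\rho_u$ and $y_t/y_u$ are within $\varepsilon_{tu}$ of $r_{tu}$. Therefore
\[
\Big|\frac{z(x)}{y_u}-\frac{x}{\rho_u}\Big|\le\sum_{t:\,\alpha_t\ne0}2\varepsilon_{tu}|\alpha_t|\le16\eta TX=\frac12\Big|\frac x{\rho_u}\Big|.
\]
So $z(x)/y_u$ has the same sign as $x/\rho_u$. By~\eqref{lp:sign}, $y_u$ has the same sign as $\rho_u$. Hence $\sgn z(x)=\sgn x$.
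\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} via Counting}

\begin{proof}
Let $m'$ be the number of square-free integers in $[1,N/2]$. For large $k$ we have $m'\ge N/4$. Consider the sums $\sqrt{s_1}+\dots+\sqrt{s_{k-1}}$ with square-free $s_i\le N/2$. By Proposition~\ref{prop:indep}, different multisets give different sums. The number of these sums is thus
\[
K=\binom{m'+k-2}{k-1}\ge\Big(1+\frac{m'-1}{k-1}\Big)^{k-1}=2^{\Omega(k\log(2N/k))}.
\]
They cut the positive real axis into $K+1$ open intervals.

Assign one of these intervals to each $d\in D$, and choose $\nu_d$ inside it. Since an interval is uncountable, the $\nu_d$ can be chosen algebraically independent. The answers to the $k$-term instances
\[
\nu_d-\sqrt{s_1}-\dots-\sqrt{s_{k-1}}>0
\]
determine the interval assigned to $d$. So the $(K+1)^{|D|}$ assignments give pairwise different sets of yes-instances, and a fixed algorithm needs a different advice string for each.
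\end{proof}

\begin{remark}\label{rmk:tight}\upshape
Theorem~\ref{thm:general} remains true when $D$ is the set of primes in $(N/2,N]$ and the $\sqrt p$ with $p\in D$ are replaced by any algebraically independent reals $\nu_p$. Such a prime divides no other radicand and no element of $A$. So~\eqref{eq:product} and linear independence persist if we read $\sqrt{ap}$ as $\sqrt a\,\nu_p$. The only step that fails is the use of Proposition~\ref{prop:sep} to bound the exponents $e(\beta)$ for $\beta\in J$, and this step can be avoided.

Let $E_0=2^{O(\sqrt k)}$ be an integer bounding all $|e(h_i)|$ and $|e(g_l)|$, and put $E_1=4E_0+L+1$. Sort the $e(\beta)$, shorten every gap longer than $E_1$ to length $E_1$, and shift the smallest value to $0$. The new exponents have $O(\sqrt k)$ bits. Each difference $e_u-e_t$ either is unchanged, or keeps its sign and exceeds $L$ in absolute value both before and after. So the algorithm builds exactly the same linear program as it would from the true exponents.

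Since $|D|=\Theta(N/\log k)$, the upper bound of Theorem~\ref{thm:general} and the lower bound of Theorem~\ref{thm:lower} agree for these variants up to a factor $(\log k)^{o(1)}$.
\end{remark}

\section{Summary and Conclusion}

The argument of Balaji and Datta pays for every square-free radicand. We have shown that, up to a factor $(\log k)^{o(1)}$, it is enough to pay for every prime. The saving comes from multiplicative relations among the instances. We can use these relations in polynomial time even though their coefficients are themselves sums of square roots, for which no good separation bound is known. Several questions remain.
\begin{enumerate}
\item Can {\ussr} be decided with $o(k^2/\log k)$ bits of advice? By Theorem~\ref{thm:lower}, a proof must use something about the actual values $\sqrt p$ for primes $p>k/2$.
\item Can the factor $\exp(O(\sqrt\Lambda\ln\Lambda))$ in our bound be replaced by a constant?
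\item Our advice is expanded by linear programming. Is there a uniform {\TCz} algorithm that uses $o(k^2)$ bits of advice directly?
\item The main questions of~\cite{BD} are still open. Is {\ussr} in {\Pt}, or at least in the polynomial hierarchy? Is {\ssr} in {\ppoly}?
\end{enumerate}

\appendix

\section{Proof of Proposition~\ref{prop:mean}}\label{app:mean}

This argument is classical~\cite{HT}. Put $g(s)=\theta^{\omega(s)}$. The variables $s$ and $n$ below range over square-free positive integers.

If $s=np$, then $g(s)\le g(n)$. Since $\ln s=\sum_{p\mid s}\ln p$, the first estimate in~\eqref{eq:mertens} gives
\[
\sum_{s\le x}g(s)\ln s\le\sum_{n\le x}g(n)\sum_{p\le x/n}\ln p\le2x\sum_{n\le x}\frac{g(n)}n.
\]
Also $\ln x=\ln s+\ln(x/s)\le\ln s+x/s$. Therefore
\[
\sum_{s\le x}g(s)\le\frac{3x}{\ln x}\sum_{n\le x}\frac{g(n)}{n}
\le\frac{3x}{\ln x}\prod_{p\le x}\Big(1+\frac{g(p)}p\Big)
\le\frac{3x}{\ln x}\exp\Big(\sum_{p\le x}\frac1p-(1-\theta)E\Big).
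\]
By the last estimate in~\eqref{eq:mertens}, the right-hand side is $O(x\exp(-(1-\theta)E))$. \qed

\end{document}
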